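# Multi-instanton Corrections in Type I Orbifolds from the Instanton Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the E1 multi-instanton corrections of $\mathcal N=2$ type I orbifolds from the gauge theory on the instantons, without using a heterotic dual. For $\mathbb C^2/\mathbb Z_N$ singularities we prove that the terms with abelian instanton gauge group determine all the others. For the Bianchi–Sagnotti–Gimon–Polchinski orbifold, this derives the Hecke sum of Cámara and Dudas at every instanton number. Their conjecture that the same sum governs all $\mathcal N=2$ sectors is false: on $T^4/\mathbb Z_3\times T^2$, the gauge couplings and the Kähler potential are corrected at order $e^{-2\pi T/3}$. We show that the full answer there is a Hecke sum plus nine copies of one function, which is also the one found at $\mathbb Z_4$ fixed points.

## 1 Introduction

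Euclidean D1-branes wrapping a two-torus correct the gauge kinetic function and the Kähler potential of type I orbifolds. Cámara and Dudas [1] extracted these corrections for the Bianchi–Sagnotti–Gimon–Polchinski (BSGP) model from a heterotic threshold. With $T,U$ the moduli of the torus, $p=e^{-2\pi T}$ and $\Delta=\eta^{24}$, they found

$$
f^{\rm inst}=-\frac12\sum_{n\ge1}p^nH_n[\mathcal A_f](iU),\qquad 
\mathcal A_f=\frac{E_2E_4E_6-\frac5{12}E_6^2-\frac7{12}E_4^3}{12\Delta},
\tag{1.1}
$$

where $H_n$ is a Hecke operator. They conjectured that any $\mathcal N=2$ sector gives such a sum, with $\mathcal A_f$ replaced by a combination of $E_2E_4E_6/\Delta$, $E_4^3/\Delta$ and $E_6^2/\Delta$, even when no heterotic dual is known. They left open both a microscopic derivation of (1.1) and a direct test of the conjecture. We supply both.

Let $\mathcal Z$ be the generating series of elliptic genera of the instantons on $\mathbb R^4\times\mathbb C^2/\mathbb Z_N$. The parameters $\epsilon_1,\epsilon_2$ rotate $\mathbb R^4$, and $\mu$ rotates $\mathbb C^2$. We take two rules of instanton calculus as physical input [2,3].

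1. The local prepotential is $\mathcal F^{\rm loc}=\lim_{\epsilon_{1,2}\to0}\epsilon_1\epsilon_2\log\mathcal Z$.
2. Instantons in the bulk of $T^4$ have too many zero modes to contribute. Each fixed point therefore contributes $\lim_{\mu\to0}(\mathcal F^{\rm loc}-\mathcal F^{\rm flat}/N)$ to the prepotential $\mathcal F$, where "flat" means $N=1$.

In the normalization of [1], $f^{\rm inst}$ is half the coefficient in $\mathcal F$ of $m^2=\sum_lm_l^2$, where $m_l$ are Wilson lines. At vanishing Wilson lines and twisted moduli, the correction to the Kähler potential is proportional to [4]

$$
V=\frac{2\mathcal F-(T+\bar T)\partial_T\mathcal F-(U+\bar U)\partial_U\mathcal F}{(T+\bar T)(U+\bar U)}+{\rm c.c.}
\tag{1.2}
$$

Our statements about $\mathcal Z$ are proved from its residue formula and do not depend on these rules.

Hecke sums are usually explained by assuming that the D-string gauge theory flows to a symmetric orbifold [5–7]. The closest direct calculation is that of Billò et al. [3], who matched the heterotic threshold through three instantons in a type I$'$ limit of the BSGP model. Gauge theories of the kind used here describe E-strings and little strings [8–10], and the splitting of a heterotic string into two E-strings is studied in [11]. Jacobi forms have been used to fix string elliptic genera when the Gopakumar–Vafa form is assumed [12,13]. We prove that form for the gauge theories, by adapting Okounkov's factorization method [14,15].

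Section 2 defines the instanton theories and states the general theorems. Sections 3 and 4 treat the BSGP and $\mathbb Z_3$ orbifolds, and section 5 returns to the conjecture. The longer proof and the explicit residues are in the appendix.

## 2 E1 instantons at an orbifold singularity

### 2.1 Instanton partition function

Set $\tau=iU$, $q=e^{2\pi i\tau}$, $\Lambda=2\pi i(\mathbb Z+\tau\mathbb Z)$ and

$$
\vartheta(z)=q^{1/12}(e^{-z/2}-e^{z/2})\prod_{n\ge1}(1-q^ne^z)(1-q^ne^{-z}),\qquad \vartheta'(0)=-\eta^2 .
$$

For the half-periods $\omega=0,\pi i,\pi i\tau,\pi i(1+\tau)$, let $\vartheta_\omega$ be $\theta_1/\eta,\theta_2/\eta,\theta_4/\eta,\theta_3/\eta$ respectively. A sign $\pm$ in the argument of $\vartheta$ denotes a product. The rotation parameters are

$$
\epsilon_{1,2}=\epsilon_+\pm\epsilon_-,\qquad \epsilon_{3,4}=-\epsilon_+\pm\mu,\qquad t_A=e^{\epsilon_A}.
$$

The Chan–Paton space is $V=\bigoplus_jV_j$, with an orthogonal form pairing $V_j$ and $V_{-j}$ [16]. Here $j\in\mathbb Z/N\mathbb Z$ for a singularity with vector structure. Without vector structure, $N$ is even and $j\in(\mathbb Z+\frac12)/N\mathbb Z$.

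The classes $\pm j$ are the nodes of a chain. A node has gauge group $O(k_j)$ if $2j=0$ and $U(k_j)$ otherwise, with $k_j=\dim V_j$. We write $\beta=(k_j)$. Subscripts on representations denote the $\mathbb Z_N$ degree, and the $(0,2)$ multiplets are:

| field | type | representation | weight |
|---|---|---|---|
| $B_1,B_2$ | chiral | $(S^2V)_0$ | $\epsilon_1,\epsilon_2$ |
| $B_3,B_4$ | chiral | $(S^2V)_{1},(S^2V)_{-1}$ | $\epsilon_3,\epsilon_4$ |
| $\psi_2,\psi_3,\psi_4$ | Fermi | $(\wedge^2V)_0,(\wedge^2V)_1,(\wedge^2V)_{-1}$ | $\epsilon_1+\epsilon_A$ |

The chain has two ends. These are the solutions of $2j=0$ (*orthogonal* ends) and of $2j=1$ (*symmetric* ends). Each end carries eight Fermi multiplets from E1–D9 strings. Both ends lie on the same node exactly when $N=1$, or $N=2$ without vector structure.

The one-loop determinant is built from

$$
v(x)=\frac{\vartheta(x)\vartheta(x+\epsilon_1+\epsilon_2)}{\vartheta(x+\epsilon_1)\vartheta(x+\epsilon_2)},\qquad
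h(x)=\frac{\vartheta(x+\epsilon_1+\epsilon_3)\vartheta(-x+\epsilon_1+\epsilon_4)}{\vartheta(x+\epsilon_3)\vartheta(-x+\epsilon_4)},
$$

and, for orthogonal and symmetric ends respectively,

$$
\rho(w)=\frac{\prod_{l=1}^8\vartheta(w+m_l)}{\vartheta(2w+\epsilon_1)\vartheta(2w+\epsilon_2)},\qquad
\rho(w)=\frac{\prod_{l=1}^8\vartheta(w-a_l)}{\vartheta(2w+\epsilon_3)\vartheta(-2w+\epsilon_4)} .
$$

For $N\geq3$, ellipticity requires $\sum_la_l=2(\epsilon_4-\epsilon_3)$ at a symmetric end.

For $N=2$ without vector structure, we write the D9 factors as $\prod_{l=1}^{16}\vartheta(u-a_l)$, with $u$ a weight of $V_{1/2}$. In this case we also allow one stuck half D5-brane. It adds chirals $X$ and Fermis $\psi_5$, which contribute

$$
\frac{\vartheta(\epsilon_3+\epsilon_5\pm(u+b))}{\vartheta(\epsilon_5\pm(u-b))},\qquad \epsilon_5=\epsilon_+ ,
$$

for each $u$. Ellipticity then requires $\sum a_l=4b$, or $\sum a_l=0$ if the brane is absent. No other D5-branes are placed at the singularity.

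A flat connection gives $V$ the weights $\pm u_1,\dots,\pm u_r$, together with a set $S_j$ of distinct half-periods at each orthogonal node. At such a node $k_j=2r_j+|S_j|$. The elliptic genus is the Jeffrey–Kirwan (JK) residue [8,17]

$$
Z_\beta=(-1)^{\sum_{\rm sym.\,ends}k_j}\sum_S\frac1{|W_S|}\sum\operatorname{JK-Res}\ I_S\,d^ru ,
$$

$$
I_S=\prod_{x\in(\wedge^2V)_0}v(x)\prod_{x\in(\wedge^2V)_1}h(x)\prod_{{\rm ends}\ j}\ \prod_{w\in V_j}\rho(w).
\tag{2.1}
$$

The conventions are as follows.

- The products run over weights, and $|W_S|=\prod_Uk_j!\prod_O2^{r_j+|S_j|}r_j!$.
- Each Cartan factor $v(0)$ is replaced by $v'(0)$.
- In $\rho(\omega)$, one replaces $\vartheta(\omega+\cdot)$ by $\vartheta_\omega(\cdot)$ and $2\omega$ by $0$.
- The overall sign fixes the signs of the fugacities in $\mathcal Z=\sum_\beta Z_\beta Q^\beta$.
- We take residues with $\epsilon_1,\dots,\epsilon_5$ independent, so that all singular points are projective. We then impose $\sum_{A\le4}\epsilon_A=0$, and finally $\epsilon_5=\epsilon_+$. Appendix A.2 shows that both limits exist.

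Modular transformations permute the sectors $S$. Under either generator of $SL(2,\mathbb Z)$, each $\rho$ gives a phase $-1$, and the remaining factors give none. Thus $Z_\beta$ is a Jacobi form of weight zero, with multiplier $(-1)^{\sum_{\rm ends}k_j}$.

We assign index $z^2/2$ to $\vartheta(z)$, so $v$ and $h$ have indices $\epsilon_1\epsilon_2$ and $-\epsilon_1\epsilon_2$. The index of $Z_\beta$ in $\epsilon_-$ is then $-n_\beta\epsilon_-^2$, where

$$
n_\beta=\dim(S^2V)_0-\dim(\wedge^2V)_1=\frac12\sum_{\rm ends}k_j+\frac12\sum_{\rm links}(k_j-k_{j'})^2 .
\tag{2.2}
$$

Hence $n_\beta\ge\max_j k_j$. Moreover $n_\beta=1$ exactly when $\beta$ is an unbroken string of ones, with zeros elsewhere. We call these the *abelian terms*.

### 2.2 Reduction to the abelian terms

Let ${\rm Exp}\,g=\exp\sum_{n\ge1}g(n\tau,nz,Q^n)/n$, where $z$ denotes all chemical potentials.

**Theorem 1.** *Write $\mathcal Z={\rm Exp}\sum_\beta f_\beta Q^\beta$. Every coefficient in the $q$-expansion of $(1-t_1)(1-t_2)f_\beta$ has poles only where $t_3$ or $t_4$ is a root of unity.*

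The proof occupies appendices A.1–A.3. In particular, the limit defining $\mathcal F^{\rm loc}$ exists.

The residues in (2.1) are quotients of theta functions and their derivatives, evaluated at rational linear forms in $z$ shifted by torsion points. They therefore have the following property.

$(*)$ The polar divisors have the form $\ell(z)\in\Lambda\otimes\mathbb Q$, with $\ell$ rational and linear. Near imaginary $z$, the $q$-expansion converges for large ${\rm Im}\,\tau$ once the poles are cleared. Consequently, the order of a pole with $\ell\in2\pi i\mathbb Q$ can be read from the $q$-coefficients.

Call a series with constant term $1$ *admissible* if it meets two conditions:

- Its coefficients satisfy $(*)$ and obey the same transformation laws as the $Z_\beta$.
- The $q$-coefficients of its functions $(1-t_1)(1-t_2)f_\beta$ have no poles depending on $\epsilon_-$.

**Theorem 2.** *Two admissible series with the same abelian terms are equal.*

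*Proof.* Take a minimal $\beta$ at which they differ, and let $D$ be the difference of the coefficients. Since lower terms agree, $D=f_\beta-f'_\beta$. The only $\epsilon_-$-dependent poles of its $q$-coefficients are thus simple poles at $t_1=1$ and $t_2=1$.

As in Liu's rigidity proof [18], a modular transformation takes any polar divisor of $D$ to one with $\ell\in2\pi i\mathbb Q$. By $(*)$, the only $\epsilon_-$-dependent poles of $D$ itself are simple and lie at $\epsilon_1\in\Lambda$ or $\epsilon_2\in\Lambda$.

Therefore $\vartheta(\epsilon_1)\vartheta(\epsilon_2)D$ is entire in $\epsilon_-$, with index $-(n_\beta-1)\epsilon_-^2$. Since $\beta$ is not abelian, this index is negative. An entire theta function of negative index vanishes, which is a contradiction. $\square$

We will use the Hecke operators

$$
H_n^{(w)}[\phi]=\frac1n\sum_{cd=n}c^{\,w}\sum_{e=0}^{d-1}\phi\Big(\frac{c\tau+e}{d},cz\Big),\qquad H_n=H_n^{(0)} .
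$$

For a weight-zero Jacobi form $\phi=\sum\phi_nq^n$ with trivial multiplier, summing over $e$ gives [19]

$$
\mathcal H[\phi]:=\exp\sum_{n\ge1}p^nH_n[\phi]={\rm Exp}\sum_{d\ge1}p^d\sum_n\phi_{dn}q^n .
\tag{2.3}
$$

The coefficient of $p^k$ in $\mathcal H[\phi]$ has $k$ times the index of $\phi$.

## 3 The Bianchi–Sagnotti–Gimon–Polchinski orbifold

We consider the branch studied in [1], with a half D5-brane at each of the sixteen fixed points. The instanton theory has a single node $U(k)$, with $Q=p$.

**Corollary 3.** *For $\mathbb C^2/\mathbb Z_2$ without vector structure, with or without a half D5-brane, $\mathcal Z=\mathcal H[Z_1]$.*

*Proof.* The terms quadratic in $k$ cancel between $v$ and $h$, so the index of $Z_k$ is $k$ times that of $Z_1$. The multiplier is trivial. By Theorem 1 and (2.3), $\mathcal H[Z_1]$ is admissible. The only abelian term is $k=1$, so Theorem 2 applies. $\square$

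The same argument covers the bulk term needed in rule 2, where it returns the familiar sum of [5,6].

Since $\epsilon_1\epsilon_2$ scales as $c^2$, the limit defining the prepotential turns $H_n$ into $H_n^{(-2)}$. Appendix A.4 evaluates $Z_1$ and gives

$$
\mathcal F=\sum_{n\ge1}p^nH_n^{(-2)}[\Phi],
$$

$$
\Phi=-\frac{2E_4E_6}{\Delta}-\frac{E_2E_4E_6-\frac12E_4^3-\frac12E_6^2}{12\Delta}\sum_la_l^2+12\Big(\sum_la_l\Big)^2+O(a^4).
\tag{3.1}
$$

Take $a=(a_1,0,\dots,0)$, the generator used in [1]. Using $E_4^3-E_6^2=1728\Delta$, the coefficient of $a_1^2$ is $-\mathcal A_f$. On this coefficient $H_n^{(-2)}$ acts as $H_n$, so we recover (1.1) for all $n$.

Equation (3.1) also shows that (1.1) includes a double-trace part. For the $SU(16)$ coupling, the numbers $\frac5{12},\frac7{12}$ must be replaced by $\frac12,\frac12$. The $q^0$ coefficient of $\sum a_l^2$ is $12$, the $SU(16)$ beta function.

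The first term of $\Phi$ fixes the Kähler potential through (1.2). At order $p$ it gives

$$
V=8\pi p\Big[\frac{\hat{\mathcal A}_K}{T+\bar T}-\frac{E_4E_6}{4\Delta\,{\rm Im}\,\tau}\Big]+{\rm c.c.},\qquad
\hat{\mathcal A}_K=\frac1{4\pi}\Big(i\partial_\tau-\frac1{{\rm Im}\,\tau}\Big)\frac{E_4E_6}\Delta .
$$

This is proportional to the non-harmonic one-instanton part of the threshold in [1].

## 4 The $T^4/\mathbb Z_3$ orbifold

This model [20] has no D5-branes. Its gauge group is $SO(16)\times U(8)$, with charged hypermultiplets $(\mathbf{16},\mathbf 8)+(\mathbf 1,\mathbf{28})$. It has ten tensor multiplets, so there is no perturbative heterotic dual. At each of its nine fixed points the instanton gauge group is $O(k_0)\times U(k_1)$.

### 4.1 Instanton partition function

Three singularities have chains with two nodes: $\mathbb Z_2$ with vector structure, $\mathbb Z_3$, and $\mathbb Z_4$ without vector structure. We treat them together, with $p=Q_0Q_1$.

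At a symmetric end put $a_l=\tilde a_l-\mu/2$, so that $\sum\tilde a_l=0$, and define the masses of that end as $\tilde a_l-\epsilon_+/2$. Let $m,m'$ be the masses of the two ends. For either type of end, appendix A.4 gives

$$
Z_{1,0}=\frac{\chi(m)}{\vartheta(\epsilon_1)\vartheta(\epsilon_2)},\qquad 
\chi=\sum_\omega c_\omega,\qquad c_\omega(m)=\frac12\prod_{l=1}^8\vartheta_\omega(m_l),
\tag{4.1}
$$

and likewise $Z_{0,1}$ with $m'$. The function $\chi$ is the level-one $E_8$ character, so a fractional instanton is a wrapped E-string.

Adding up the indices in (2.1), all three models give

$$
\tfrac12(k_0m^2+k_1m'^2)+\tfrac12(k_0-k_1)^2\epsilon_1\epsilon_2-\tfrac12(k_0+k_1)(\epsilon_1^2+\epsilon_1\epsilon_2+\epsilon_2^2).
\tag{4.2}
$$

**Corollary 4.** *Let $\mathcal Z$ and $\mathcal Z'$ belong to any two of these models, possibly the same one, with equal $\epsilon_1,\epsilon_2,m,m'$ and arbitrary values of $\mu$. Then*

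$$
\mathcal Z=\mathcal Z'\ \mathcal H[Z_{1,1}-Z'_{1,1}].
$$

*Proof.* By (4.1), $Z_{1,1}-Z'_{1,1}=f_{1,1}-f'_{1,1}$. Theorem 1 and (2.3) then give the required pole structure on the right-hand side. The index (4.2) and the multiplier are additive under $\beta\to\beta+(1,1)$, so the right-hand side is admissible. Its terms $(1,0)$, $(0,1)$ and $(1,1)$ agree with those of $\mathcal Z$, and Theorem 2 applies. $\square$

Let $\mathcal F_{1,1}$ be the coefficient of $Q_0Q_1$ in $\mathcal F^{\rm loc}$. By Corollary 4, the function

$$
\mathcal E(Q_0,Q_1;m,m')=\mathcal F^{\rm loc}-\sum_{n\ge1}p^nH_n^{(-2)}[\mathcal F_{1,1}]
\tag{4.3}
$$

depends neither on $\mu$ nor on the model. Its expansion starts as

$$
\mathcal E=\eta^{-4}\big[\chi(m)Q_0+\chi(m')Q_1\big]+O(Q_0^2)+O(Q_1^2).
$$

Each further coefficient is a finite sum of residues (2.1). The part independent of $Q_1$ is the prepotential of the E-string gauge theories of [8].

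### 4.2 Non-perturbative corrections

Summing over the nine fixed points gives, to all instanton orders,

$$
\boxed{\ \mathcal F=\sum_{i=1}^9\mathcal E\big(Q_0^{(i)},Q_1^{(i)};m,\tilde a\big)+\sum_{n\ge1}p^nH_n^{(-2)}[\Phi]\ }
\tag{4.4}
$$

The $Q_0^{(i)}$ are independent twisted moduli, and $Q_0^{(i)}Q_1^{(i)}=p$. Appendix A.4 derives

$$
\Phi=\frac9{\eta^{8}}\Big\{\sum_{\omega\ne\omega'}c_\omega(m)c_{\omega'}(\tilde a)P(\omega+\omega')+\sum_\omega c_\omega(m)\Big(\frac{\partial^2}6-\frac{7E_2}{36}\Big)c_\omega(\tilde a)\Big\},
\tag{4.5}
$$

where $P=-(\log\vartheta)''$ and $\partial=\sum_l\partial/\partial\tilde a_l$. To quadratic order in the Wilson lines,

$$
\Phi=-\frac{5E_4E_6+3E_2E_4^2}{4\Delta}+(m^2+\tilde a^2)\frac{5E_4^3-2E_2E_4E_6-3E_2^2E_4^2}{96\Delta}-42m^2-24\tilde a^2+\dots
\tag{4.6}
$$

The $q^0$ terms of (4.6) provide three checks, since the massless spectrum was not used to obtain them.

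| term | coefficient of $q^0$ | value from the spectrum |
|---|---|---|
| $m^2$ | $30-42=-12$ | $b_{SO(16)}=2(8-14)$ |
| $\tilde a^2$ | $30-24=6$ | $b_{SU(8)}=2(3+8-8)$ |
| $1$ | $-60$ | $2(n_H-n_V-n_T-3)=2(167-184-10-3)$ |

The appearance of $E_2E_4^2$ also agrees with the quasi-modularity expected in F-theory when there are extra tensor multiplets [21].

At the orbifold point, each summand of the regular representation of $\mathbb Z_3$ carries a third of the E1 action. Thus $Q_0=p^{1/3}$ and $Q_1=p^{2/3}$, up to axionic phases. We have

$$
\eta^8\chi(m)=E_4+\frac{m^2}{24}(E_2E_4-E_6)+\dots ,
$$

and hence

$$
f^{\rm inst}_{SO(16)}=\frac3{16}\frac{E_2E_4-E_6}{\eta^{12}}\,e^{-2\pi T/3}+O(e^{-4\pi T/3}),
$$

$$
f^{\rm inst}_{SU(8)}=\frac3{16}\frac{E_2E_4-E_6}{\eta^{12}}\,e^{-4\pi T/3}+O(e^{-2\pi T}).
\tag{4.7}
$$

At zero Wilson lines, $\mathcal F=9E_4\eta^{-12}e^{-2\pi T/3}+\dots$. The leading large-$T$ term of (1.2) is therefore

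$$
V\simeq\frac{6\pi}{U+\bar U}\frac{E_4}{\eta^{12}}\,e^{-2\pi T/3}+{\rm c.c.}
$$

## 5 Universality of $\mathcal N=2$ corrections

The $\mathbb Z_3$ model contradicts the conjecture of [1] in two independent ways.

First, the terms (4.7) are exponentially larger than any term of (1.1). Rescaling $T$ does not remove the discrepancy, because their coefficients involve half-integer powers of $q$. Redefining the dilaton does not remove it either, because they depend on the gauge factor.

Second, even the order-$p$ term that is independent of the twisted moduli contains $E_2^2E_4^2/\Delta$, which the conjecture excludes.

The first effect is general. For any chain with more than one node, (4.1) gives a nonzero term with a single fractional instanton at an end. Together with Corollary 3, this gives a criterion for the singularities of section 2:

> For $N\geq2$, the instanton series is a pure Hecke sum if and only if $N=2$ and there is no vector structure.

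In the remaining cases, Theorem 2 replaces the conjecture: the abelian terms determine everything. For two nodes, Corollary 4 says more, namely that all model dependence lies in one Hecke sum.

This applies also to the $T^4/\mathbb Z_4$ and $T^4/\mathbb Z_6$ orientifolds [20], with all D5-branes at the origin. The three other $\mathbb Z_4$ points of the first, and the four $\mathbb Z_3$ points of the second, each contribute the same function $\mathcal E$.

## 6 Concluding remarks

The Hecke sum of the BSGP model follows from the instanton gauge theory at every instanton number. It reflects the absence of fractional instantons in that model. When they are present they dominate, and for $\mathbb Z_3$ the corrected formula is (4.4).

We have not found a closed form for $\mathcal E$. The passage from local partition functions to compact couplings rests on the two rules of section 1. Finally, we have not treated several coincident D5-branes, where the rank-one argument of appendix A.2 is unavailable, or sectors with only $\mathcal N=1$ supersymmetry.

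## A Details on the computations

### A.1 Sum over spatial holonomies

Take $\epsilon_1,\dots,\epsilon_5$ independent with small negative real parts, $b$ imaginary, and ${\rm Im}\,\tau$ large. Write $u_i=2\pi i(\varphi_i+\tau\theta_i)$.

The hyperplanes $\theta_i\pm\theta_j\in\mathbb Z$ and $2\theta_i\in\mathbb Z$ cut $\mathbb R^r$ into bounded faces $F$. Let $A(F)=\int_{[0,1]^r}I_S\,d^r\varphi$, evaluated at a point $\theta$ inside $F$. We claim that

$$
\sum\operatorname{JK-Res}I_S\,d^ru=(-1)^r\sum_{F\ {\rm mod}\ \mathbb Z^r}(-1)^{\dim F}A(F).
\tag{A.1}
$$

Choose a generic covector $\xi$, and assign each face to the vertex at which $\xi$ is largest on it. Put the origin of $\theta$ at one such vertex. Near it, $I_S$ is a holomorphic function divided by factors $1-c_\alpha e^{\alpha(u)}$ with $|c_\alpha|<1$. Partial fractions [22] reduce it to terms whose distinct denominators have linearly independent charges $\alpha$.

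For one such term, the integral $A$ depends only on which inequalities $\alpha(\theta)\ge0$ hold. So $A$ is a linear combination of indicator functions of cones

$$
C_B=\{\alpha(\theta)\ge0\ \text{for all}\ \alpha\in B\},
$$

with $B$ a subset of the charges. By Cauchy's theorem, if $|B|=r$ the coefficient is $(-1)^r$ times the sum of the iterated residues.

Apart from the vertex itself, the faces assigned to the vertex correspond to the bounded cells of the slice $\xi=-1$. If $C_B$ meets this slice, the intersection is convex and retracts onto its bounded cells. The alternating count of these cells then cancels the vertex.

Thus $C_B$ contributes $1$ if $\xi\ge0$ on it, and $0$ otherwise. The first case means that $\xi\in{\rm Cone}(B)$, which forces $|B|=r$. This is the JK rule, and (A.1) follows.

**Colours.** A face specifies a spatial holonomy $g$. Call the joint eigenspaces $V_c$ of $g$ and $\mathbb Z_N$, taken up to duality, *colours*, and set $\kappa=(\dim V_c)$. The centralizer $G_g$ is a product of orthogonal and unitary groups, one for each colour.

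Summing over sectors and Weyl images of the face gives the normalized Haar integral over $G_g$. Indeed, the weights $1/|W_S|$ and the zero-energy factors of $\vartheta(x)$ in $v(x)$ are those of Weyl's integration formula, on every component of $G_g$.

To expand the other factors, let $n=\lfloor\theta\rfloor$ for an argument $z$ with holonomy $\theta$, and use

$$
\vartheta(z)=(-1)^nq^{\frac1{12}+\frac{n(n+1)}2}e^{-(n+\frac12)z}\prod_{k\ge-n}(1-q^ke^z)\prod_{k>n}(1-q^ke^{-z}).
$$

The prefactors combine as follows.

- In $v$ they cancel.
- In $h$ they leave $t_1^{-1}$ for each $g$-invariant weight.
- The D9, D5 and $\rho$ factors leave, for each colour, a monomial to the power $\dim V_c$ and an even power of $\det V_c$. For orthogonal colours there is no determinant, and the prefactor of a pair $\pm u$ equals that of two half-periods.
- The only sign is $-1$ for each weight at a symmetric end with $2\theta\notin\mathbb Z$.

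The dimension of $(\wedge^2V)_1^g$ is quadratic in $\kappa$. Let $\langle c,c'\rangle\ge0$ be its associated bilinear form. Label the eigenvalues of $B_1$ by $x_i$, with colours $c_i$, and set

$$
\Pi=\prod_{i<j}(x_i-x_j)^{\langle c_i,c_j\rangle}.
$$

Then $\deg\Pi$ equals $\dim(\wedge^2V)_1^g$ up to a linear term, which we absorb in the monomials.

Modulo two, $\langle c,c\rangle$ counts the weights of one copy of $c$ that lie at a symmetric end and have $2\theta\in\mathbb Z$. Including the sign in the definition of $Z_\beta$, the holonomy $g$ therefore contributes

$$
Y_\kappa=(-1)^{\sum_c\langle c,c\rangle\dim V_c}\ t_1^{-\deg\Pi}\ {\rm ch}\,\mathcal K_\kappa,
\tag{A.2}
$$

$$
\mathcal K_\kappa=\big(\mathbb C[B,X]\otimes\wedge(\psi)\otimes\mathcal W\big)^{G_g}.
$$

Here $B,X,\psi$ are the $g$-invariant zero modes. The space $\mathcal W$ is the Fock space of positive-energy modes and D9 zero modes, including the ground-state factors above. It is finite dimensional at each order in $q$.

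The dimension of a face is the number $l$ of distinct occupied values of $|\theta|$ in $(0,\frac12)$. Hence $\mathcal Z=\sum_l(-1)^l\mathcal Z^{[l]}$, where $\mathcal Z^{[l]}$ collects the terms (A.2) with $l$ occupied values.

If we instead fix $L\geq 0$ values and allow them to be empty, we get

$$
\mathcal Z^{(L)}=\sum_l\binom Ll\mathcal Z^{[l]},\qquad \mathcal Z=\mathcal Z^{(-1)} .
$$

At fixed $\beta$, the plethystic logarithm of $\mathcal Z^{(L)}$ is polynomial in $L$. The assertion of Theorem 1 is linear in this logarithm. It is therefore enough to prove it for every $L\ge0$.

### A.2 Zero modes and the location of poles

Give $\mathcal K_\kappa$ the differential

$$
d=d_{\rm osc}+\sum_{A=2}^5\big(\iota(J_A)+E_A\wedge\big).
$$

The operator $d_{\rm osc}$ acts on the positive-energy modes of $v$ and $h$. It pairs each $S^2V$ mode with the $\wedge^2V$ mode whose weight differs by $t_1$, using $[B_1,\cdot\,]$ or its transpose. The other terms are

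$$
J=\big([B_1,B_2]+s'XX^\dagger,\ [B_1,B_3],\ [B_1,B_4],\ B_3X\big),
$$

$$
E=s\big([B_3,B_4],\ [B_4,B_2],\ [B_2,B_3],\ s'\gamma B_4X\big).
$$

The adjoint uses the symplectic form on the two D5 Chan–Paton indices. The Jacobi identity and a choice of the nonzero constant $\gamma$ give $\sum J_A\cdot E_A=0$, so $d^2=0$. Without a D5-brane, omit $X$ and $\psi_5$.

At fixed order in $q$, the cohomology is finitely generated over the ring of invariants. That ring is generated by traces of words $w$ in the $B_A$, and by the expressions $X^\dagger wX$. The components of $J$ and $E$ act null-homotopically, so the cohomology is supported on $J=E=0$.

**Characters.** Choose invariants $y_j$ of nontrivial weights $w_j$ whose only common zero on the support is the origin. The Koszul complex of $\mathcal K$ with respect to the $y_j$ then has finite-dimensional cohomology $H$. Define

$$
{\rm ch}\,\mathcal K=\frac{{\rm ch}\,H^{\rm even}-{\rm ch}\,H^{\rm odd}}{\prod_j(1-w_j)} .
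\tag{A.3}
$$

Adding one more $y_j$ multiplies the numerator and denominator by the same factor, so the choice is irrelevant. This character is additive and multiplicative, and equals the Hilbert series when that converges. It restricts to any subtorus on which the $w_j$ stay nontrivial.

It is also constant in a polynomial family of differentials for which the same $y_j$ work throughout. In such a family $H$ is finitely generated over the parameter line, and its Euler characteristic in each weight is its graded rank.

We apply (A.3) in three steps.

**(i) $s=s'=0$.** All five $t_A$ are independent, and (A.3) is the character in (A.2). On the support, $B_1$ commutes with the other $B_A$. If $B_1$ is nilpotent, every trace containing it vanishes.

We may therefore take as $y_j$ the ${\rm tr}\,B_1^n$, the traces of words in $B_2,B_3,B_4$, and the $X^\dagger wX$. Their weights stay nontrivial when $t_1t_2t_3t_4=1$. By $(*)$, the first limit in the definition of $Z_\beta$ exists. We can now turn on $s$ without changing the character.

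**(ii) $s=1$, $s'=0$.** All the $B_A$ commute and $B_3X=0$. The $y_j$ can be reduced to

$$
{\rm tr}\,B_A^n,\qquad X^\dagger B_1^{n_1}B_2^{n_2}B_4^{n_4}X .
$$

At $t_5^2=t_1t_2$ the latter have rotation weights $t_1^{n_1+1}t_2^{n_2+1}t_4^{n_4}$. None is trivial or a power of $t_1$. So the second limit exists, and these denominators are nonzero at a generic point with $t_1$ a root of unity.

**(iii) $s=1$, $s'\ne0$.** Now $B_3$ and $B_4$ commute with all the $B_A$ and annihilate $X$. The equation $J_2=0$ is the rank-one ADHM equation $[B_1,B_2]+\mathsf i\,\mathsf j=0$. It implies $\mathsf j\,w(B_1,B_2)\,\mathsf i=0$ for every word $w$ [23, Lemma 2.9].

Thus all $X^\dagger wX$ vanish, and so do all ${\rm tr}(w[B_A,B_{A'}])$. The $B_A$ are consequently simultaneously triangularizable. The invariants of step (ii) work for every $s'$, so the character is unchanged. At $s'=1$, the ${\rm tr}\,B_A^n$ alone suffice.

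We conclude that **the only poles of $Y_\kappa$ are at $t_A^n=1$**, for $A=1,\dots,4$.

At $s=s'=1$ the construction is symmetric under $1\leftrightarrow2$. Dualizing the exterior algebra of $\psi_3,\psi_4$ exchanges their $J$ and $E$ terms. It also turns the prefactor $t_1^{-1}$ of each zero mode of $h$ into $t_2^{-1}$, because $t_1t_3t_4=t_2^{-1}$. The two differentials then agree up to rescalings.

To prove Theorem 1, it remains to show that $(1-t_1)f_\beta$ is regular when $t_1$ is a root of unity and the other parameters are generic.

### A.3 Factorization

Use the complex of step (ii), at fixed orders in $q$ and $t_5$. It is then finitely generated over the invariants of the $B_A$ alone.

For a finite set $I$ of coloured labels, let $\mathcal K_I$ be the complex with one copy of $c_i$ for each $i\in I$. Let $S_I$ be the group of colour-preserving permutations. The invariants of $B_1$ form the ring $\mathbb C[x_I]^{S_I}$. Define

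$$
M_I=\mathbb C[x_I]\otimes_{\mathbb C[x_I]^{S_I}}\mathcal K_I .
$$

For $I=I'\sqcup I''$, setting all off-diagonal modes to zero gives a chain map $M_I\to M_{I'}\otimes M_{I''}$. These maps are compatible with further splitting. They are also compatible with permutations, since the determinant powers in the ground states are even.

**The map is a quasi-isomorphism where $x_i\neq x_j$ for all $i\in I'$, $j\in I''$.** On this set, $V$ splits orthogonally into sums of generalized eigenspaces of $B_1$. We may take $B_1$ block diagonal and keep only the block-diagonal gauge group.

The map $[B_1,\cdot\,]$ is then an isomorphism between the off-diagonal blocks of $\wedge^2V$ and $S^2V$. The off-diagonal oscillators cancel in pairs. The off-diagonal $\psi_A$ form the Koszul resolution that sets the off-diagonal parts of $B_2,B_3,B_4$ to zero.

This proves the claim for $d_{\rm osc}+\iota(J)$. Grade the complex so that this operator has degree $-1$ and $E\wedge$ has degree $+1$. The grading is bounded at fixed order in $q$, so the associated spectral sequence proves the claim for $d$.

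Now fix a positive odd integer $\lambda$, and replace $M_I$ by its tensor product with the ideal $\Pi^\lambda\mathbb C[x_I]$. The maps above persist, with the same property.

**The plethystic logarithm.** For a set partition $\pi$ of $I$, let $M_\pi$ be the tensor product over its blocks. Order partitions by refinement, with $\hat1=\{I\}$ largest, and form the total complex

$$
C_I=\bigoplus_{l\ge0}\ \bigoplus_{\hat1=\pi_0>\pi_1>\dots>\pi_l}M_{\pi_l}[-l].
$$

Its simplicial differential inserts a partition into the chain, applying the restriction map when the insertion is at the end. Equivalently, $C_I$ is the fibre of

$$
M_I\longrightarrow{\rm holim}_{\pi<\hat1}M_\pi .
$$

The equivariant characters of the $C_I$ form the plethystic logarithm of the series of the $M_I$. To see this, put $\nabla G=G\circ({\rm Exp}-1)-G$. Then $\nabla^l({\rm id})$ counts strict chains of length $l$, and $\sum_l(-1)^l\nabla^l({\rm id})$ inverts ${\rm Exp}-1$ by telescoping.

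The complex $C_I$ is supported where all $x_i$ are equal. At any other point, choose a two-block partition $\sigma$ whose blocks have no value of $x_i$ in common. Locally we may replace $M_\pi$ by $M_{\pi\wedge\sigma}$.

For each $\pi'\le\sigma$, the poset $\{\pi<\hat1:\pi\ge\pi'\}$ has a least element and is contractible. By cofinality, the homotopy limit is $M_\sigma$. The fibre is therefore acyclic.

We can consequently compute ${\rm ch}\,C_I$ from (A.3) using only $\sum_i x_i$ and the ${\rm tr}\,B_A^n$ with $A=2,3,4$. The required finite generation holds because a block-diagonal tuple lies in the null cone only if each block does. The denominator is

$$
(1-t_1)\prod_{A=2}^4\prod_n(1-t_A^n).
\tag{A.4}
$$

Next project onto the character by which $S_I$ acts on $\Pi$. In symmetric functions, this sends the $n$th power sum of colour $c$ to $(-1)^{\langle c,c\rangle}Q_c^n$, where $Q_c$ is the fugacity of that colour. The substitution respects Exp. It produces exactly (A.2), including its sign, but with $t_1^{\lambda\deg\Pi}$ in place of $t_1^{-\deg\Pi}$. A similar link between quadratic twists and signs appears in [24].

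**Continuation to $\lambda=-1$.** Each coefficient of the plethystic logarithm is a polynomial in $t_1^\lambda$. Set $t_1=\zeta e^\delta$, with $\zeta$ of order $n$, and take $\lambda\equiv-1\pmod{2n}$.

After multiplication by $1-t_1$, the coefficients of negative powers of $\delta$ are polynomials in $\lambda$. By (A.4) they vanish for infinitely many positive $\lambda$. Hence they vanish at $\lambda=-1$.

This establishes regularity at every order in $t_5$. By step (ii), the sum over these orders is rational, and its $t_5$-dependent denominators remain nonzero when we put $t_5^2=t_1t_2$ at a generic point with $t_1=\zeta$. Regularity therefore survives this specialization. With A.1 and A.2, this proves Theorem 1. $\square$

### A.4 The abelian terms

We have $P=\wp-E_2/12$, where $\wp(z)=z^{-2}+O(z^2)$ has period lattice $\Lambda$. For $\omega\neq0$ set $e_\omega=\wp(\omega)$ and $\theta_\omega=\eta\,\vartheta_\omega(0)$. We use

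$$
\vartheta(z)^{-2}=\eta^{-4}\Big(\frac1{z^2}-\frac{E_2}{12}+\dots\Big),\qquad (\log\vartheta_\omega)''(z)=-P(z+\omega).
$$

Here $e_{\pi i}=-(\theta_3^4+\theta_4^4)/12$, $e_{\pi i\tau}=(\theta_2^4+\theta_3^4)/12$, $\sum e_\omega=0$, and $\wp''(\omega)=6e_\omega^2-E_4/24$.

The following sums over nonzero half-periods are modular forms, fixed by their first two Fourier coefficients:

$$
\begin{gathered}
\sum\theta_\omega^8=2E_4,\qquad \sum\theta_\omega^8e_\omega=\frac{E_6}6,\qquad \sum\theta_\omega^{16}e_\omega=\frac{E_4E_6}6,\\
\sum\theta_\omega^{16}e_\omega^2=\frac{E_4^3}{72}-16\Delta,\qquad \sum\theta_\omega^{16}\wp''(\omega)=-96\Delta,\\
\sum_{\omega\ne\omega'}\theta_\omega^8\theta_{\omega'}^8e_{\omega+\omega'}=-\frac{E_4E_6}3,\qquad
\sum_{\omega\ne\omega'}\theta_\omega^8\theta_{\omega'}^8e_\omega e_{\omega+\omega'}=16\Delta-\frac{E_4^3}{36}.
\end{gathered}
\tag{A.5}
$$

Let $C_\omega(a)=\frac12\prod_{l=1}^{16}\vartheta_\omega(a_l)$. In flat space, (2.1) gives the one-instanton prepotential

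$$
\mathcal F_1^{\rm flat}=\eta^{-4}\vartheta(\mu)^{-2}\sum_\omega C_\omega(a).
$$

**The BSGP model.** The positive-charge poles for $k=1$ are $u=\omega-\epsilon_3/2$, $u=\omega-\epsilon_4/2$ and $u=b-\epsilon_+$. Their residues give

$$
\eta^4\mathcal F_1^{\rm loc}=\frac1{\vartheta(2\mu)^2}\sum_{\omega}\sum_{\varsigma=\pm1}C_\omega\Big(a+\frac{\varsigma\mu}2\Big)\frac{\vartheta_\omega(b-3\varsigma\mu/2)}{\vartheta_\omega(b+\varsigma\mu/2)}+\frac{\prod_l\vartheta(b-a_l)}{\vartheta(\mu\pm2b)} .
$$

The double pole in $\mu$ cancels against $\frac12\mathcal F_1^{\rm flat}$. The last term and the $\omega=0$ term have degree at least fourteen in $(a,\mu)$. Expanding the others, with $\sum a_l=4b$, gives

$$
\Phi=-\frac{16}{\eta^8}\sum_{\omega\ne0}C_\omega(a)\Big[\frac32e_\omega+\frac{\wp''(\omega)}{32}(a^2+8b^2)\Big]+O(a^4).
$$

Substituting $C_\omega(a)=C_\omega(0)\big(1-P(\omega)a^2/2+\dots\big)$ and (A.5) gives (3.1).

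**Fractional instantons.** For an orthogonal end, (4.1) is the sum over the four $O(1)$ sectors. At a symmetric end, the shift $w=u-\mu/2$ gives

$$
\tilde\rho(u)=\frac{\prod_l\vartheta(u-\tilde a_l)}{\vartheta(2u-\epsilon_+)\vartheta(-2u-\epsilon_+)} .
$$

At $u=\omega+\epsilon_+/2$, the residue of $-v'(0)\tilde\rho$ is $c_\omega(\tilde a-\epsilon_+/2)/\vartheta(\epsilon_1)\vartheta(\epsilon_2)$. Summing over $\omega$ gives (4.1) again.

**The $\mathbb Z_3$ model.** For $\beta=(1,1)$, the link contributes $G(u-\omega-\nu)$, where

$$
\nu=\frac{3\mu}2,\qquad G(x)=\frac{\vartheta(x\pm\epsilon_-)}{\vartheta(x\pm\epsilon_+)}=1+\epsilon_1\epsilon_2P(x)+\dots
$$

There is one more positive-charge pole, at $u=\omega+\nu+\epsilon_+$, where $G$ has residue $1/v'(0)$. Thus

$$
Z_{1,1}=\frac{\sum_{\omega,\omega'}c_\omega(m)c_{\omega'}(m')\,G(\omega+\omega'+\epsilon_+/2-\nu)}{\vartheta(\epsilon_1)^2\vartheta(\epsilon_2)^2}-\frac{\sum_\omega c_\omega(m)\,\tilde\rho(\omega+\nu+\epsilon_+)}{\vartheta(\epsilon_1)\vartheta(\epsilon_2)} .
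$$

Subtracting $Z_{1,0}Z_{0,1}$ and taking the limit yields

$$
\mathcal F_{1,1}=\frac1{\eta^8}\sum_{\omega,\omega'}c_\omega(m)c_{\omega'}(\tilde a)P(\nu+\omega+\omega')+\frac{2\sum_\omega c_\omega(m)c_\omega(\tilde a-\nu)}{\eta^4\vartheta(2\nu)^2}.
$$

The bulk term is evaluated at the D9 masses $(m,\tilde a-\mu/2)$:

$$
\frac13\mathcal F_1^{\rm flat}=\frac{2\sum_\omega c_\omega(m)c_\omega(\tilde a-\mu/2)}{3\eta^4\vartheta(\mu)^2}.
$$

The double and simple poles in $\mu$ cancel in the difference. In its finite part, the diagonal terms $\omega=\omega'$ carry the operator

$$
\Big(\frac14-\frac1{12}\Big)\partial^2-\Big(\frac1{12}+\frac16-\frac1{18}\Big)E_2 .
$$

Multiplying by nine gives (4.5).

Finally, for $\omega\ne0$,

$$
\partial^2c_\omega(\tilde a)=-c_\omega(\tilde a)\Big[8P(\omega)+\tfrac12\wp''(\omega)\tilde a^2+O(\tilde a^4)\Big].
$$

Up to quadratic order, the braces in (4.5) become

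$$
-\frac{E_2}{12}\chi(m)\chi(\tilde a)+\sum_{\omega\ne\omega'}c_\omega(m)c_{\omega'}(\tilde a)e_{\omega+\omega'}-\sum_\omega c_\omega(m)c_\omega(\tilde a)\Big[\frac43e_\omega+\frac{\wp''(\omega)}{12}\tilde a^2\Big],
$$

with sums over nonzero half-periods. Applying (A.5) gives (4.6).

## References

[1] P. G. Cámara and E. Dudas, arXiv:0806.3102.

[2] N. Nekrasov, hep-th/0206161.

[3] M. Billò, M. Frau, F. Fucito, A. Lerda, J. F. Morales and R. Poghossian, arXiv:1002.4322.

[4] B. de Wit, V. Kaplunovsky, J. Louis and D. Lüst, hep-th/9504006.

[5] C. Bachas, C. Fabre, E. Kiritsis, N. Obers and P. Vanhove, hep-th/9707126.

[6] E. Gava, J. F. Morales, K. S. Narain and G. Thompson, hep-th/9801128.

[7] M. Bianchi and J. F. Morales, arXiv:0712.1895.

[8] J. Kim, S. Kim, K. Lee, J. Park and C. Vafa, arXiv:1411.2324.

[9] J. Kim, S. Kim and K. Lee, arXiv:1510.03128.

[10] H.-C. Kim, M. Kim and Y. Sugimoto, arXiv:2301.04151.

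[11] B. Haghighat, G. Lockhart and C. Vafa, arXiv:1406.0850.

[12] M. Huang, S. Katz and A. Klemm, arXiv:1501.04891.

[13] Z. Duan, J. Gu and A.-K. Kashani-Poor, arXiv:1810.01280.

[14] A. Okounkov, arXiv:1512.07363, §5.3.

[15] M. Kool and J. V. Rennemo, arXiv:2507.02852.

[16] M. R. Douglas and G. Moore, hep-th/9603167.

[17] F. Benini, R. Eager, K. Hori and Y. Tachikawa, arXiv:1308.4896.

[18] K. Liu, J. Differential Geom. **41** (1995) 343.

[19] R. Dijkgraaf, G. Moore, E. Verlinde and H. Verlinde, hep-th/9608096.

[20] E. G. Gimon and C. V. Johnson, hep-th/9604129.

[21] S.-J. Lee, W. Lerche and T. Weigand, arXiv:1808.05958.

[22] A. Raichev, *Leinartas's partial fraction decomposition*, arXiv:1206.4740.

[23] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, AMS, 1999.

[24] M. Kontsevich and Y. Soibelman, arXiv:1006.2706, §6.
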